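\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Transmission zeros of chaotic cavities and truncated random unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The transmission zeros of a cavity with time reversal symmetry are real or occur in conjugate pairs. Taniguchi and B\"uttiker asked for the density of the real zeros in a chaotic cavity, and Kang and Genack for the ratio of the two kinds and the distribution of the imaginary parts. We answer these questions in the random matrix model, for any fixed number of channels, by showing that the scaled zeros converge to an explicit Pfaffian point process. In particular, an off-diagonal entry of the resolvent of an $N\times N$ real Wigner matrix has $(2/3+o(1))N$ real zeros. We also obtain a Pfaffian limit for the eigenvalues of a real Wigner matrix with a non-symmetric real perturbation of finitely many entries.
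\end{abstract}

\section{Introduction}
Random matrix theory gives a detailed account of the poles of the scattering matrix of a chaotic cavity \cite{FK99,FS03,FS26} and, when time reversal symmetry is broken, of the zeros of its reflection blocks \cite{OF20}. Less is known about the transmission block. Model the closed cavity by an $N\times N$ random real symmetric matrix $H$, and attach two leads of $M$ channels each to the first $2M$ sites. For any coupling strengths, the numerator of the determinant of the transmission matrix is proportional to the real polynomial \cite[eq.~(1)]{KG21}
\begin{equation}\label{tz}
\det(H-\lambda)\,\det\Big[\big((H-\lambda)^{-1}\big)_{M+j,k}\Big]_{j,k=1,\dots,M}.
\end{equation}
Its zeros are the transmission zeros. For $M=1$ the real ones cause the jumps by $\pi$ in the transmission phase of a quantum dot.

In 1999 Taniguchi and B\"uttiker \cite[Section V]{TB99} asked how the mean density of these real zeros in a fully chaotic dot compares with the density of states. Kang and Genack \cite{KG21} later listed as open the ratio of real to paired zeros in random systems, and the distribution of the imaginary parts. The signs of the residues of the resolvent fix the parity of the number of zeros between consecutive levels \cite{LB00}, but give only the lower bound $1/2$ for the proportion of real zeros when $M=1$. Our aim is to find the whole limiting process of zeros. One consequence is that the proportion of real zeros tends to
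\begin{equation}\label{pM}
\int_0^1(1-u^2)^M\,du=\frac{2\cdot4\cdots(2M)}{3\cdot5\cdots(2M+1)}.
\end{equation}

Section 2 places (\ref{tz}) in a family which also contains the characteristic polynomials of non-symmetric perturbations of $H$. The closest earlier result known to us concerns a member of this family. For a GOE matrix plus a real antisymmetric matrix of finite rank, the mean eigenvalue density has been computed by supersymmetry (see \cite[eq.~(65)]{FS03}), extending work of Efetov \cite{Ef97}. In the same section we show that for the circular model of a cavity the transmission zeros solve $\det(T-z\bar T)=0$, with $T$ a truncated Haar unitary matrix.

In Section 3 we solve this pencil exactly. Here we build on the treatment of Gaussian real pencils by Edelman, Kostlan and Shub \cite{EKS94} and Forrester and Mays \cite{FM12}, and on the Pfaffian formalism of \cite{FN07,BS09}.

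Section 4 shows that the pencil and (\ref{tz}) have the same limiting random function, whose zeros therefore inherit the Pfaffian form. Krishnapur \cite{Kr09} introduced this way of passing from a truncated Haar matrix to a limiting function, and Forrester \cite{Fo10} used it to obtain Pfaffian correlations. Their limits are Gaussian power series. Ours is a matrix version of the random Herglotz functions of Aizenman and Warzel \cite{AW15}. The outcome is Theorem \ref{main}, and Section 5 gives its explicit form for the transmission zeros.

\section{Preliminary results}
\subsection{A family of polynomials}
Throughout, $H$ is either a real Wigner matrix, meaning that the $\sqrt N H_{jk}$ $(j\le k)$ are independent with a fixed subgaussian law of mean $0$ and variance $1$, or a GOE matrix with the same off-diagonal variance. For $E\in(-2,2)$ put
$$
m=\tfrac12\big(-E+i\sqrt{4-E^2}\big),\qquad \varrho=\varrho(E)=\tfrac1\pi\im m .
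$$
Thus $\varrho$ is the semicircle density, $|m|=1$ and $m+1/m=-E$.

Fix $r$, and let $G(\lambda)$ be the top left $r\times r$ block of $(H-\lambda)^{-1}$. Let $A,B$ be real $r\times r$ matrices such that $A^TA+B^TB$ is positive definite and $A^TB$ is not symmetric. We study
\begin{equation}\label{P}
P(\lambda)=\det(H-\lambda)\det\big(A+G(\lambda)B\big).
\end{equation}
This is a bordered determinant of $H-\lambda$, and so is a real polynomial of degree at most $N$. With $A=I$ it is the characteristic polynomial of $H+(B\oplus0)$. With $r=2M$ and
\begin{equation}\label{AB}
A=\begin{bmatrix}0&I_M\\0&0\end{bmatrix},\qquad
B=\begin{bmatrix}I_M&0\\0&0\end{bmatrix}
\end{equation}
it is (\ref{tz}), up to sign.

Put $Z=A+mB$. No non-zero real vector is annihilated by $Z$, so the entrywise real part of $Z^*Z$ is positive definite. The imaginary part is $\pi\varrho(A^TB-B^TA)\ne0$. Hence for some real invertible $g$,
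\begin{equation}\label{kappa}
g^TZ^*Zg=\bigoplus_{c=1}^L\begin{bmatrix}1&i\kappa_c\\-i\kappa_c&1\end{bmatrix}\oplus I_{r-2L},
\qquad 0<\kappa_c\le1 .
\end{equation}
The $\pm\kappa_c$ are the non-zero eigenvalues of $i(\re Z^*Z)^{-1}\im Z^*Z$, and $\kappa_c\le1$ because $Z^*Z\ge0$. In the case (\ref{AB}), $Z$ has rank $M$. This forces $L=M$ and $\kappa_1=\dots=\kappa_M=1$ at every energy.

\subsection{The circular model}
In the discrete time model of a cavity \cite{FS03} one takes $\mathcal U$ from the circular orthogonal ensemble (COE) of size $2M+n$. Label its blocks by $1,2$ for the leads and $0$ for the $n$ internal states. The transmission matrix is $t(z)=\mathcal U_{21}+z\,\mathcal U_{20}(I-z\,\mathcal U_{00})^{-1}\mathcal U_{01}$, and the transmission zeros are the zeros of
\begin{equation}\label{circ}
\det(I-z\,\mathcal U_{00})\det t(z)=
\det\begin{bmatrix}\mathcal U_{21}&\mathcal U_{20}\\-z\,\mathcal U_{01}&I-z\,\mathcal U_{00}\end{bmatrix}.
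\end{equation}

Let $\mathcal E\cong\C^{M+n}$ be the span of blocks $1$ and $0$, and let $\mathcal L=\{v\in\mathcal E:\mathcal Uv\in\mathcal E\}$. Almost surely $\mathcal U_{21}$ is invertible, so $\dim\mathcal L=n$. Since $\bar{\mathcal U}=\mathcal U^{-1}$, the map $v\mapsto\overline{\mathcal Uv}$ is an antiunitary involution of $\mathcal L$. Choose uniformly an orthonormal basis of $\mathcal L$ fixed by this involution. This gives an isometry $Q:\C^n\to\mathcal E$ with $\mathcal UQ=\bar Q$.

For a unitary map $g$ of $\mathcal E$, extended by the identity, the substitution $\mathcal U\mapsto\bar g\,\mathcal Ug^{-1}$ preserves the COE and sends $Q$ to $gQ$. So $Q$ is Haar distributed, and its $n$ internal rows form a truncation $T$ of a Haar unitary matrix of size $n+M$. The matrix in (\ref{circ}) maps $Q$ to $\big[\begin{smallmatrix}0\\T-z\bar T\end{smallmatrix}\big]$. Completing $Q$ to a unitary matrix shows that (\ref{circ}) is a non-zero constant times
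\begin{equation}\label{pencil}
\det(T-z\bar T).
\end{equation}

The last row $v^*$ of a Haar $(n+c)\times n$ isometry has density proportional to $(1-|v|^2)^{c-1}$ on the unit ball of $\C^n$. By left invariance the other rows form $Q'(I-vv^*)^{1/2}$, with $Q'$ an independent Haar isometry. Iterating, we see that $T$ is the case $L=M$, $\nu_c=c-1$ of
\begin{equation}\label{T}
T=U\Lambda_1\cdots\Lambda_L,\qquad\Lambda_c=(I-v_cv_c^*)^{1/2}.
\end{equation}
Here $U$ is Haar distributed on $U(n)$, $v_c$ has density proportional to $(1-|v|^2)^{\nu_c}$ on the unit ball, and all are independent. We shall allow any real $\nu_c\ge0$. The law of (\ref{T}) is invariant under unitary multiplication on either side, and it is that of a product of $L$ independent matrices $U_c\Lambda_c$ with $U_c$ Haar distributed.

\subsection{Known local statistics}
Let ${\rm Sine}_1$ be the bulk limit of the GOE, a stationary point process of unit density. We need four known facts.
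\begin{itemize}
\item[(a)] If $\lambda_a$ are the eigenvalues of $H$, then $\{N\varrho(\lambda_a-E)\}$ converges in law to ${\rm Sine}_1$ for each $E\in(-2,2)$ \cite{BEYY16}.
\item[(b)] Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law, so that $m_{\rm sc}(E+i0)=m$. There are constants $C,c>0$ such that, for $u$ near $E$ and $C/N\le\eta\le c$,
$$
\E\,\big|N^{-1}\tr(H-u-i\eta)^{-1}-m_{\rm sc}(u+i\eta)\big|\le C/(N\eta).
$$
See \cite[Theorem 1.1]{GNT15}, and \cite{BMP22} for the GOE.
\item[(c)] The largest modulus of an entry of a normalized eigenvector of $H$ tends to $0$ in probability \cite{EYY12}.
\item[(d)] A COE matrix $\Sigma$ of size $n$ can be written $O\,{\rm diag}(e^{i\theta_a})O^T$, with $O$ Haar orthogonal and independent of the angles. The process $\{n\theta_a/2\pi\}$ converges to ${\rm Sine}_1$, and $\E|\tr\Sigma^j|^2\le2j$ for all $j\ge1$ (see \cite{HKSSZ96} for the exact value).
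\end{itemize}

\section{Pfaffian correlations for the pencil $T-z\bar T$}
\subsection{The joint density}
Let $T$ be as in (\ref{T}), and let $Y_1,\dots,Y_L$ be independent with density $\frac12e^{-|y|}$. Define
\begin{equation}\label{phin}
\alpha_c=n+1+2\nu_c,\quad
\varphi_n(q)=\prod_{c=1}^L\Big(1-\frac{q^2}{\alpha_c^2}\Big),\quad
w_n(\eta)=\Pr\Big(\Big|\sum_{c=1}^L\frac{Y_c}{\alpha_c}\Big|>\eta\Big).
\end{equation}
For $|q|<n+1$ the Laplace transform of $\sum Y_c/\alpha_c$ is $1/\varphi_n(q)$, and so
\begin{equation}\label{sinh}
q\int_0^\infty w_n(\eta)\sinh(q\eta)\,d\eta=\frac1{\varphi_n(q)}-1 .
\end{equation}

The zeros of (\ref{pencil}) are the eigenvalues of $X=\bar T^{-1}T$. They are almost surely simple: for fixed singular values of $T$ the discriminant is real analytic in the two unitary factors, and is non-zero for generic diagonal ones. Since $\bar X=X^{-1}$, complex conjugation exchanges the eigenspaces for $z$ and $1/\bar z$.

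Call a subspace real if it is closed under conjugation. For real $V$, the space $TV$ is real exactly when $XV=V$. Fix block sizes $s_1,\dots,s_{k+l}$, the first $k$ equal to $1$ and the last $l$ equal to $2$, with $k+2l=n$. The real flags of this type whose image under $T$ is real then correspond to the ordered partitions of the zeros into sets of sizes $s_j$, each closed under $z\mapsto1/\bar z$.

Such a flag gives a factorization $T=O_1RO_2^T$, where $O_1,O_2$ are real orthogonal and $R$ is complex and block upper triangular. Let $t_j$ be the diagonal blocks of $R$, so that the $j$th set consists of the zeros of $\det(t_j-z\bar t_j)$. Put
$$
\delta_j=|\det t_j|,\qquad a_j=\sum_{i<j}s_i,\qquad b_j=\sum_{i>j}s_i .
$$
With $\Omega=O_1^TdO_1$ and $\Omega'=O_2^TdO_2$ we have $O_1^T\,dT\,O_2=dR+\Omega R-R\Omega'$. For $i>j$ the $(i,j)$ block is $\Omega_{ij}t_j-t_i\Omega'_{ij}$, plus terms involving blocks of $\Omega,\Omega'$ further from the diagonal. Adjoining its complex conjugate shows that this real linear function of $(\Omega_{ij},\Omega'_{ij})$ has determinant of modulus
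$$
2^{-s_is_j}\big|\det(t_i\otimes\bar t_j^{\,T}-\bar t_i\otimes t_j^T)\big|
=2^{-s_is_j}\delta_i^{s_j}\delta_j^{s_i}\prod|z-z'|,
$$
where $z$ and $z'$ run over the zeros of blocks $i$ and $j$. The Jacobian of the factorization is therefore
\begin{equation}\label{jac}
2^{\,l-n(n-1)/2}\prod_j\delta_j^{a_j+b_j}\ {\prod}'|z-z'|,
\end{equation}
where $\prod'$ is over unordered pairs of zeros in different blocks.

We compare this with the block QR factorization $T=QR$, $Q$ unitary, whose Jacobian is $\prod_j\delta_j^{2b_j}$ by the same triangular argument. There the $t_j$ are determined up to unitary factors on the left, which we take to be independent and Haar distributed. Normalize the volumes of the real and complex flag manifolds by the entries of $\Omega$ and $Q^*dQ$ below the diagonal blocks. Both $\R P^1$ and $\C P^1$ then have volume $\pi$. So each flag manifold has $\pi^{-l}$ times the volume of the corresponding manifold of complete flags. The real one occurs twice in the first factorization, and the complex one once in the second.

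Let $F$ be a continuous function of the ordered partition, compactly supported in the set where all zeros are distinct and those in the blocks of size $2$ are off the unit circle. If $T$ has a bi-invariant density, the area formula and (\ref{jac}) give
\begin{equation}\label{flag}
\E\sum_{\rm flags}F=c_n\Big(\frac2\pi\Big)^l\,
\E\Big[F\ {\prod}'|z-z'|\ \prod_j\delta_j^{a_j-b_j}\Big].
\end{equation}
Here $c_n$ depends only on $n$, and the right side is evaluated on the QR blocks of $T$. Conditioned on the singular values of $T$, both sides are continuous functions of these values. They agree after integration against any density, so they are equal. Thus (\ref{flag}) holds also for (\ref{T}), which need not have a density.

We next find the law of the QR blocks. For $L=1$ we have $T^*T=I-vv^*$. Split $v=(v',v'')$ with $v'\in\C^{s_1}$. Then $t_1^*t_1=I-v'v'^*$, and its Schur complement is $I-\tilde v\tilde v^*$ with $\tilde v=v''/\sqrt{1-|v'|^2}$. The vectors $v'$ and $\tilde v$ are independent, with densities of the original form and exponents $\nu_1+b_1$ and $\nu_1$. By induction the $t_j$ are independent, and $t_j$ has the law (\ref{T}) in dimension $s_j$ with exponent $\nu_1+b_j$. The triangular factors of independent bi-invariant matrices multiply, so the same holds for any $L$, with exponents $\nu_c+b_j$.

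Consider a block $t$ of size $1$ in row $i$. Its zero $t/\bar t$ is uniform on the circle and independent of $\delta$. Also $\delta^2$ is a product of independent ${\rm Beta}(\nu_c+n-i+1,1)$ variables. The relevant moment in (\ref{flag}) is thus
\begin{equation}\label{gam}
\gamma_i:=\E\,\delta^{2i-n-1}=\prod_c\frac{2(\nu_c+n-i+1)}{\alpha_c}.
\end{equation}

Consider now a block $t$ of size $2$ in rows $i,i+1$, for which the exponent in (\ref{flag}) is $2i-n$. Let $e^\tau\ge1$ be the ratio of its singular values. With $\sigma_2$ the second Pauli matrix,
$$
\det(t-z\bar t)=\det t-2\delta\chi z+z^2\det\bar t,\qquad
\chi=\frac{\tr(\sigma_2t^*\sigma_2t)}{2\delta}\in\R .
$$
The zeros are off the circle when $|\chi|>1$. They are then $e^{i\theta\pm\eta}$ with $\cosh\eta=|\chi|$, and phase invariance makes $\theta$ uniform and independent of $(\eta,\tau,\delta)$. The two unitary factors of $t$ rotate $\sigma_2$ to independent uniform directions $x,x'\in S^2$, so
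$$
\chi=x_1x_1'+x_2x_2'+x_3x_3'\cosh\tau .
$$
Given $x$, this is uniform on $[-h,h]$ with $h^2=1+x_3^2\sinh^2\tau$. Given the singular values, the density of $|\chi|$ at $\cosh\eta$ is therefore
\begin{equation}\label{chi}
\int_0^1\frac{\mathbf 1_{h>\cosh\eta}}{h}\,dx_3=\frac{(\tau-\eta)_+}{\sinh\tau}.
\end{equation}

To average (\ref{chi}) we use spherical functions, as is done for matrix products in \cite{KK19}. The function $\Phi_q(t)=\sinh(q\tau)/(q\sinh\tau)$ is spherical for $SL_2(\C)$ \cite[Ch.~IV]{He84}: the Haar average of $\Phi_q(tut')$ over $u\in U(2)$ is $\Phi_q(t)\Phi_q(t')$. So $\E[\delta^{2i-n}\Phi_q]$ is multiplicative over the $L$ factors. For one factor, $\delta^2=e^{-2\tau}$ is ${\rm Beta}(s,2)$ with $s=\nu_c+n-i$. Hence
$$
\delta^{2i-n}\Pr(d\tau)=4s(s+1)e^{-\alpha_c\tau}\sinh\tau\,d\tau,
$$
and the integral of $\Phi_q$ against this is $4s(s+1)/(\alpha_c^2-q^2)$. Taking the product over $c$,
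$$
\E\big[\delta^{2i-n}\Phi_q(t)\big]=\gamma_i\gamma_{i+1}/\varphi_n(q).
$$
The left side is the Laplace transform of $y\mapsto\E[\delta^{2i-n}\mathbf 1_{|y|<\tau}/(2\sinh\tau)]$. This function is therefore $\gamma_i\gamma_{i+1}$ times the density of $\sum Y_c/\alpha_c$. Integrating it over $|y|>\eta$ gives
\begin{equation}\label{pair}
\E\Big[\delta^{2i-n}\frac{(\tau-\eta)_+}{\sinh\tau}\Big]=\gamma_i\gamma_{i+1}w_n(\eta).
\end{equation}

Substitute (\ref{gam})--(\ref{pair}) in (\ref{flag}). A block of size $1$ contributes $\gamma_i\,d\theta/2\pi$. For a block of size $2$ with zeros $z,z'$ we have $d\cosh\eta=\frac12|z-z'|\,d\eta$, so together with its factor $2/\pi$ it contributes
$$
\frac{\gamma_i\gamma_{i+1}}{(2\pi)^2}\,|z-z'|\,2w_n(\eta)\,d\theta\,d\eta .
$$
The constant $c_n\prod_{i=1}^n(\gamma_i/2\pi)$ does not depend on $l$. A configuration with exactly $k$ zeros on the circle is counted by $k!\,l!$ flags.

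Write the zeros as $e^{i\xi_a}$, where $\xi=(\theta_1,\dots,\theta_k,\bar\zeta_1,\zeta_1,\dots,\bar\zeta_l,\zeta_l)$, with $\theta_j,\re\zeta_j\in(-\pi,\pi)$ and $\im\zeta_j>0$. We have shown that on the event of $k$ real angles the randomly labelled $\theta_j,\zeta_j$ have density
\begin{equation}\label{jpdf}
\frac{C}{k!\,l!}\prod_{1\le a<b\le n}\Big|\sin\frac{\xi_b-\xi_a}2\Big|\ \prod_{j=1}^l2w_n(\im\zeta_j),
\end{equation}
where $C$ does not depend on $k$.

\subsection{Skew orthogonal functions and the correlations}
From now on $n$ is even and $q$ runs over $1,3,\dots,n-1$. Regard the $\theta_j$ and $\zeta_j$ as one point process. Its reference measure $\mu$ is length on the real axis and area in the upper half plane. In the exterior algebra on a basis $\{e_q,e_q'\}$ of $\C^n$, put $f(\xi)=\sum_q\big(\cos(q\xi/2)e_q+\sin(q\xi/2)e_q'\big)$, and for bounded $g$ put
$$
\omega_g=\frac12\iint_{\theta<\theta'}g(\theta)g(\theta')f(\theta)\wedge f(\theta')\,d\theta\,d\theta'
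-i\int g(\zeta)w_n(\im\zeta)f(\bar\zeta)\wedge f(\zeta)\,d\mu(\zeta).
$$
Write $\Pf\omega$ for the top degree coefficient of $e^\omega$.

The product $f(\xi_1)\wedge\dots\wedge f(\xi_n)$ is a fixed multiple of $\prod_{a<b}\sin\frac12(\xi_b-\xi_a)$. For $\theta_1<\dots<\theta_k$ the latter is $i^l$ times its modulus. By de Bruijn's formula \cite{dB55}, the exponential of the first term of $\omega_g$ is the sum over even $k$ of $2^{-k/2}$ times the ordered integral of $gf(\theta_1)\wedge\dots\wedge gf(\theta_k)$. So (\ref{jpdf}) gives
\begin{equation}\label{gen}
\E\prod_jg(\theta_j)\prod_jg(\zeta_j)=\Pf\omega_g/\Pf\omega_1 .
\end{equation}

Let $\tilde f$ be the antiderivative of $f$ without constant term. As $q$ is odd, $\tilde f(\pi)+\tilde f(-\pi)=0$, and so $\int_{-\pi}^\pi\sgn(\theta'-\theta)f(\theta')\,d\theta'=-2\tilde f(\theta)$. Take $g=s$ on the real axis and $g=1$ elsewhere. Orthogonality of the trigonometric functions and (\ref{sinh}) give
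\begin{equation}\label{skew}
\omega_g=\sum_q\frac{2\pi}q\Big(s^2+\frac1{\varphi_n(q)}-1\Big)e_q\wedge e_q' .
\end{equation}
Thus the sines and cosines are skew orthogonal. Define an antisymmetric bilinear form by $\langle e_q,e_q'\rangle=q\varphi_n(q)/2\pi$, all other pairs of basis vectors being orthogonal. By (\ref{skew}) with $s=1$ and multilinearity, the top coefficient of $e^{\omega_1}\wedge y_1\wedge\dots\wedge y_{2p}$ is $\Pf\omega_1\cdot\Pf[\langle y_i,y_j\rangle]$ for any vectors $y_i$.

Attach to each point the pair of vectors
$$
(\mathbf a,\mathbf b)=\big(f(\theta),-\tilde f(\theta)\big)
\quad\text{or}\quad
(\mathbf a,\mathbf b)=\sqrt{w_n(\im\zeta)}\,\big(f(\bar\zeta),-if(\zeta)\big).
$$
Let $\epsilon(x_1,x_2)=\frac12\sgn(x_1-x_2)$ if both points are real, and $0$ otherwise. Then
$$
\omega_{1+h}=\omega_1+\int h\,\mathbf a\wedge\mathbf b\,d\mu
-\frac12\iint h(x_1)h(x_2)\epsilon(x_1,x_2)\,\mathbf a_1\wedge\mathbf a_2\,d\mu\,d\mu .
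$$
The correlation function $\rho_{(p)}(x_1,\dots,x_p)$ is the coefficient of $h(x_1)\cdots h(x_p)$ in (\ref{gen}) with $g=1+h$. Expanding the exponential gives a sum over partial matchings of $\{1,\dots,p\}$. A matched pair contributes $-\epsilon(x_i,x_j)\mathbf a_i\wedge\mathbf a_j$, and an unmatched index contributes $\mathbf a_i\wedge\mathbf b_i$. Since $\mathbf a_i\wedge\mathbf b_i\wedge\mathbf a_j\wedge\mathbf b_j=-\mathbf a_i\wedge\mathbf a_j\wedge\mathbf b_i\wedge\mathbf b_j$, this sum is the expansion in powers of $\epsilon$ of
\begin{equation}\label{pf}
\rho_{(p)}=\Pf\big[K(x_i,x_j)\big]_{i,j=1}^p,\qquad
K(x_i,x_j)=\begin{bmatrix}\langle\mathbf a_i,\mathbf a_j\rangle&\langle\mathbf a_i,\mathbf b_j\rangle\\
\langle\mathbf b_i,\mathbf a_j\rangle&\langle\mathbf b_i,\mathbf b_j\rangle+\epsilon(x_i,x_j)\end{bmatrix}.
\end{equation}

Now $\langle f(\xi_1),f(\xi_2)\rangle=S_n'(\xi_1-\xi_2)$, where
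$$
S_n(\xi)=\frac1\pi\sum_q\varphi_n(q)\cos\frac{q\xi}2 .
$$
Write $S=S_n$ and $w=w_n$. For real $x_j$ and non-real $z_j$, with $w_j=w(\im z_j)$, the kernel is
\begin{equation}\label{K}
\begin{aligned}
K(x_1,x_2)&=\begin{bmatrix}S'(x_1-x_2)&S(x_1-x_2)\\-S(x_1-x_2)&\frac12\sgn(x_1-x_2)-\int_0^{x_1-x_2}S\end{bmatrix},\\
K(x_1,z_2)&=-K(z_2,x_1)^T=\sqrt{w_2}\begin{bmatrix}S'(x_1-\bar z_2)&-iS'(x_1-z_2)\\-S(x_1-\bar z_2)&iS(x_1-z_2)\end{bmatrix},\\
K(z_1,z_2)&=\sqrt{w_1w_2}\begin{bmatrix}S'(\bar z_1-\bar z_2)&-iS'(\bar z_1-z_2)\\-iS'(z_1-\bar z_2)&-S'(z_1-z_2)\end{bmatrix}.
\end{aligned}
\end{equation}
This completes the proof of the following result.

\begin{theorem}\label{finite}
For $T$ as in (\ref{T}), the zeros of $\det(T-z\bar T)$ have the joint density (\ref{jpdf}). For even $n$ their correlations are given by (\ref{pf}) and (\ref{K}), and the number $k$ of zeros on the unit circle satisfies
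$$
\E\,s^k=\prod_{q=1,3,\dots,n-1}\big(1-\varphi_n(q)+\varphi_n(q)s^2\big).
$$
The transmission zeros of the circular model are the case $L=M$, $\alpha_c=n+2c-1$.
\end{theorem}

\subsection{The scaled limit}
Let $n\to\infty$ with $n/\alpha_c\to\kappa_c\in(0,1]$, and use the variable $z=n\xi/2\pi$. Put
\begin{equation}\label{lim}
\begin{gathered}
\varphi(u)=\prod_{c=1}^L(1-\kappa_c^2u^2),\qquad
S(z)=\int_0^1\varphi(u)\cos(\pi uz)\,du,\\
w(y)=\Pr\Big(\Big|\sum_{c=1}^L\kappa_cY_c\Big|>2\pi y\Big).
\end{gathered}
\end{equation}
Then $w_n(2\pi y/n)\to w(y)$. The Riemann sum $(2\pi/n)S_n(2\pi z/n)$ tends to $S(z)$ locally uniformly in $\C$. The change of variables is absorbed by multiplying every $\mathbf a$, and the $\mathbf b$ of each non-real point, by $2\pi/n$. So the kernel tends to (\ref{K}) with the functions (\ref{lim}).

On compact sets Hadamard's inequality bounds $\rho_{(p)}$ by $C^pp^{p/2}$, uniformly in $n$. Hence the generating functionals converge, and the scaled zeros converge in law. We denote by $\Pi_\kappa$ the limiting process in $\C$, conjugate points included. It is simple, since it has correlation functions with respect to $\mu$. Its densities on the real axis and at height $y>0$ are
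\begin{equation}\label{dens}
\rho^{\rm r}=\int_0^1\varphi(u)\,du,\qquad
\rho^{\rm c}(y)=\pi w(y)\int_0^1u\,\varphi(u)\sinh(2\pi uy)\,du .
\end{equation}
As in (\ref{sinh}), $2\pi u\int_0^\infty w(y)\sinh(2\pi uy)\,dy=1/\varphi(u)-1$ for $0<u<1$. Therefore
\begin{equation}\label{sum}
\rho^{\rm r}+2\int_0^\infty\rho^{\rm c}(y)\,dy=1 .
\end{equation}

\section{Passage to Wigner matrices}
\subsection{The limiting random function}
Suppose that for each $N$ we have finitely many random points $x_a\in\R$ and vectors $g_a\in\R^r$. For a real constant $c_0$ put
$$
\mathcal G_N(z)=-c_0I+\frac1\pi\sum_a\frac{g_ag_a^T}{x_a-z},\qquad
s_N(z)=-c_0+\frac1\pi\sum_a\frac1{x_a-z}.
$$
Assume the following.
\begin{itemize}
\item[(i)] On bounded intervals the points $x_a$ with marks $g_ag_a^T$ converge in law to ${\rm Sine}_1$ with independent marks $gg^T$, where $g$ is standard Gaussian.
\item[(ii)] $\lim_{y\to\infty}\limsup_N\E|s_N(iy)-i|=0$.
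\item[(iii)] Given the points, $\sum_ac_a(g_ag_a^T-I)$ has mean zero and mean square norm at most $C\sum|c_a|^2$, for all $c_a\in\C$.
\end{itemize}
Let $A_N(z),B_N(z)$ be random entire matrix functions tending in probability, locally uniformly, to deterministic real constants $A',B'$ with $A'^TA'+B'^TB'$ positive definite. We show that the zeros of
\begin{equation}\label{fN}
\prod_a(x_a-z)\,\det\big(A_N(z)+\mathcal G_N(z)B_N(z)\big)
\end{equation}
converge in law to a process $\mathcal Z(A'+iB')$ which depends only on $A'+iB'$.

We have $\sum(x_a^2+y^2)^{-1}=(\pi/y)\im s_N(iy)$. So (ii) and (iii) give, as $y\to\infty$,
\begin{equation}\label{tail}
\limsup_N\E\sum_{|x_a|>y}\frac{|g_a|^2}{x_a^2}\to0,\qquad
\limsup_N\E\|\mathcal G_N(iy)-iI\|\to0 .
\end{equation}
By (i) and the first of these limits,
$$
D_N(z)=\mathcal G_N(z)-\mathcal G_N(i)=\frac1\pi\sum_ag_ag_a^T\Big(\frac1{x_a-z}-\frac1{x_a-i}\Big)
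$$
converges in law, jointly with the marked points, to the same series $D(z)$ over the limiting process. The convergence is locally uniform in each disc $|z|<R$ once the terms with $|x_a|<R$ are removed.

The matrices $\mathcal G_N(i)=\mathcal G_N(iy)-D_N(iy)$ are tight. By (\ref{tail}) and Fatou's lemma, any subsequential joint limit of them equals the limit in probability of $iI-D(iy)$ as $y\to\infty$. This is a function of the marked process alone. Hence $\mathcal G_N$ converges, in the same sense, to
$$
\mathcal G(z)=iI+\lim_{y\to\infty}\big(D(z)-D(iy)\big).
$$

Next we check that $\det(A'+\mathcal GB')$ is almost surely not identically zero. The spaces $A'\ker B'$ and $({\rm ran}\,B')^\perp$ have equal dimension, so they have a common complement. If $J$ is the orthogonal projection onto it, the coefficient of $t^{{\rm rank}\,B'}$ in $\det(A'+tJB')$ is non-zero. Thus $\det(A'+XB')$ does not vanish for all symmetric $X$.

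Condition on the limiting points and on all marks except those of the $r$ points nearest the origin. Then $\mathcal G(i)=X_0+\sum_{a=1}^rc_ag_ag_a^T$, with $X_0$ and $c_a\ne0$ fixed. For complex $g_a$ this covers all complex symmetric matrices. So $\det(A'+\mathcal G(i)B')$ is a non-zero polynomial in the Gaussian vectors, and is almost surely non-zero.

Finally, for $|z|<R$ we may restrict the product in (\ref{fN}) to $|x_a|<R$. Because each mark has rank at most one, the result is an analytic function which depends continuously on the convergent data. Skorokhod's representation and Hurwitz's theorem now give the convergence of the zeros. It is clear from the definition that
\begin{equation}\label{inv}
\mathcal Z(Z'g)=\mathcal Z(Z')\qquad\text{for real invertible }g .
\end{equation}

\subsection{Identification of the limit}
We apply Section 4.1 first to (\ref{P}). Write $H=\big[\begin{smallmatrix}H_0&V^T\\V&H'\end{smallmatrix}\big]$ with $H_0$ of size $r$, and let $\lambda'_a,u_a$ be the eigenvalues and orthonormal eigenvectors of $H'$. Put
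$$
\lambda=E+\frac z{N\varrho},\quad x_a=N\varrho(\lambda_a'-E),\quad
g_a=\sqrt N\,V^Tu_a,\quad c_0=\frac{\re m}{\im m}.
$$
Then $G(\lambda)^{-1}=H_0-\lambda-\re m-(\im m)\,\mathcal G_N(z)$, and $P=\det(H'-\lambda)\det(G^{-1}A+B)$. So $P$ is proportional to a function of the form (\ref{fN}), with
$$
A'+iB'=B-(E+m)A=Z/m .
$$

The matrix $H'$ is $\sqrt{1-r/N}$ times a matrix of the same kind as $H$. In the limit this factor only translates the $x_a$, so by (a) they converge to ${\rm Sine}_1$. Given $H'$, the $g_a$ are orthonormal linear combinations of the independent entries of $\sqrt N V$. So (i) follows from (c) and Lindeberg's theorem. Fact (b) gives (ii), and (iii) is the variance bound for quadratic forms in independent variables with a finite fourth moment. The scaled zeros of $P$ therefore converge to $\mathcal Z(Z/m)$.

We apply Section 4.1 a second time, to the pencil. Take the $\kappa_c$ from (\ref{kappa}) and set $\nu_c=n(1-\kappa_c)/(2\kappa_c)$, so that $n/\alpha_c\to\kappa_c$. Let $W$ be a real $n\times r$ isometry, depending only on the $v_c$, whose first $2L$ columns come from Gram--Schmidt applied to $\re v_1,\im v_1,\dots,\re v_L,\im v_L$. Then $\Lambda=\Lambda_1\cdots\Lambda_L$ has the form $I+W(\Lambda_0-I)W^T$, with $\Lambda_0$ of size $r$.

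The directions of the $v_c$ are independent and uniform. Also $|v_c|^2$ is ${\rm Beta}(n,\nu_c+1)$, and so tends to $2\kappa_c/(1+\kappa_c)$. Hence $W^Tv_c$ tends in probability to $\sqrt{\kappa_c/(1+\kappa_c)}\,(1,i)^T$, placed in coordinates $2c-1,2c$. It follows that $\Lambda_0\to\Lambda_\infty$, where
$$
\Lambda_\infty^*\Lambda_\infty=\bigoplus_{c=1}^L\frac1{1+\kappa_c}
\begin{bmatrix}1&i\kappa_c\\-i\kappa_c&1\end{bmatrix}\oplus I_{r-2L}.
$$
Compare this with (\ref{kappa}). As $|m|=1$, polar decomposition gives $Z/m=u\Lambda_\infty g$, with $u$ unitary and $g$ real invertible. Since $U$ is Haar distributed, multiplying $\Lambda$ on the left by $I+W(u-I)W^T$ does not alter the law of $T=U\Lambda$. We make this replacement, so that now $\Lambda_0\to u\Lambda_\infty$.

The matrix $\Sigma=U^TU$ is a COE matrix independent of $\Lambda$ and $W$. Write $\Sigma=(I+iC)(I-iC)^{-1}$ with $C$ real symmetric, and put $\lambda=\tan(\xi/2)$. Then
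$$
(1-i\lambda)(I-iC)U^T(T-e^{i\xi}\bar T)=2i\big((C-\lambda)\re\Lambda+(I+\lambda C)\im\Lambda\big).
$$
Use $(C-\lambda)^{-1}(I+\lambda C)=\lambda+(1+\lambda^2)(C-\lambda)^{-1}$ and $\det(I+XW^T)=\det(I+W^TX)$. The determinant of the right side is then proportional to
$$
\det(C-\lambda)\det\Big(\re\Lambda_0+\lambda\im\Lambda_0+(1+\lambda^2)W^T(C-\lambda)^{-1}W\im\Lambda_0\Big).
$$
In the notation of (d), put $z=n\lambda/\pi$, $x_a=(n/\pi)\tan(\theta_a/2)$ and $c_0=0$, and let the $g_a$ be the columns of $\sqrt n\,W^TO$. Then $W^T(C-\lambda)^{-1}W=\mathcal G_n(z)$. We again have the form (\ref{fN}), this time with $A'+iB'=u\Lambda_\infty$.

The matrix $O^TW$ is a Haar isometry independent of the angles, which with (d) gives (i). For a uniform unit vector $y\in\R^n$ one has ${\rm Var}(n\sum c_ay_a^2)\le2\sum|c_a|^2$, and polarization gives (iii). For (ii) we use
$$
\lambda+(1+\lambda^2)s_n(z)=i\Big(1+\frac2n\sum_{j\ge1}e^{ij\xi}\tr\Sigma^{-j}\Big).
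$$
The traces are orthogonal, by rotation invariance. So by (d), at $z=iy$ the last term has mean square at most $8n^{-2}\sum_jj|e^{i\xi}|^{2j}$, which tends to $1/(2\pi^2y^2)$ as $n\to\infty$. This proves (ii).

The zeros of the pencil thus converge to $\mathcal Z(u\Lambda_\infty)$. The variables $(n/\pi)\tan(\xi/2)$ and $n\xi/2\pi$ differ by $o(1)$ on bounded sets, so by Section 3.3 the same zeros converge to $\Pi_\kappa$. In view of (\ref{inv}), we conclude that $\mathcal Z(Z/m)$ has the law of $\Pi_\kappa$.

\subsection{The total number of real zeros}
Let $n_{\rm r}(E)$ be the number of real scaled zeros of $P$ in $[0,\ell]$, and $n_{\rm c}(E)$ the number of non-real ones with $0\le\re z\le\ell$ and $|\im z|\le y$. Since $P$ is real and $\Pi_\kappa$ is simple, a conjugate pair cannot converge to a real point. So as $N\to\infty$ these counts converge in law to those of $\Pi_\kappa$.

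By (\ref{K}) and the Riemann--Lebesgue lemma, $\rho_{(2)}-\rho_{(1)}\rho_{(1)}$ tends to zero as two points of bounded height separate. The counts for $\Pi_\kappa$ therefore have variance $o(\ell^2)$. Divided by $\ell$, they tend in probability to $\rho^{\rm r}$ and $2\int_0^y\rho^{\rm c}$ as $\ell\to\infty$.

With probability tending to one $P\not\equiv0$. Let $N_{\rm r}$ and $N_{\rm c}$ be its total numbers of real and non-real zeros. For a compact interval $\mathcal I\subset(-2,2)$, exchanging the sum over zeros with the integral gives
$$
(1+o(1))\frac{N_{\rm r}}N\ge\int_{\mathcal I}\varrho(E)\min\Big(1,\frac{n_{\rm r}(E)}\ell\Big)dE,
$$
and likewise for $N_{\rm c}$. Let $N\to\infty$ and then $\ell\to\infty$, using bounded convergence. Then let $y\to\infty$ and $\mathcal I\uparrow(-2,2)$. Put $p=\int\varrho\,\rho^{\rm r}dE$. By (\ref{sum}) we obtain $N_{\rm r}/N\ge p-o(1)$ and $N_{\rm c}/N\ge1-p-o(1)$ in probability. But $N_{\rm r}+N_{\rm c}\le N$, so $N_{\rm r}/N\to p$. We have proved our main result.

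\begin{theorem}\label{main}
Let $H$, $A$ and $B$ be as in Section 2.1, and define $\kappa_c=\kappa_c(E)$ by (\ref{kappa}). For each $E\in(-2,2)$ the zeros of (\ref{P}), in the variable $z=N\varrho(E)(\lambda-E)$, converge in law for the vague topology on $\C$ to the Pfaffian process $\Pi_\kappa$ specified by (\ref{pf}), (\ref{K}) and (\ref{lim}). The number $N_{\rm r}$ of real zeros satisfies
$$
\frac{N_{\rm r}}N\to\int_{-2}^2\varrho(E)\int_0^1\prod_{c=1}^L\big(1-\kappa_c(E)^2u^2\big)\,du\,dE
\qquad\text{in probability}.
$$
\end{theorem}

\section{Conclusion}
By Section 2.1, the transmission zeros (\ref{tz}) correspond to $\varphi(u)=(1-u^2)^M$. Their limiting process is thus the same at every bulk energy, for every entry distribution considered, and for the circular model. The ratio of the density of real zeros to the density of states is (\ref{pM}), and the imaginary parts of the paired zeros are distributed according to (\ref{dens}). These are the quantities asked for in \cite{TB99,KG21}, in the case of a chaotic cavity.

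For one channel in each lead the kernel (\ref{K}) has
$$
S(z)=\frac{2(\sin\pi z-\pi z\cos\pi z)}{(\pi z)^3},\qquad w(y)=e^{-2\pi y},
$$
and with $t=2\pi y$,
$$
\rho^{\rm r}=\frac23,\qquad
\rho^{\rm c}(y)=\frac{2\pi e^{-t}}{t^4}\Big((t^2+3)\sinh t-3t\cosh t\Big).
$$
So there are four real zeros for each conjugate pair. In the circular model with $n$ even, Theorem \ref{finite} gives the exact mean number of zeros on the circle as $2n(n+2)/(3(n+1))$.

For any $M$, (\ref{dens}) gives $\rho^{\rm c}(y)\sim M/(4\pi y^2)$ as $y\to\infty$. This agrees with the density of zeros of the determinant of an $M\times M$ complex Gaussian power series \cite{Kr09}, mapped to the half plane.

As an example with $\kappa<1$, add a real constant $\gamma\ne0$ to the single entry $H_{12}$. Then $L=1$ and $\kappa_1^2=\gamma^2(4-E^2)/(4+\gamma^2(4-E^2))$. By Theorem \ref{main}, the proportion of eigenvalues which leave the real axis tends to
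$$
\frac13-\frac2{3\gamma^2}\Big(1-\frac1{\sqrt{1+\gamma^2}}\Big).
$$

The questions of \cite{KG21} were also raised for extended disordered samples. There the eigenvectors at the two leads need not satisfy condition (i) of Section 4.1, and the statistics of the transmission zeros remain to be found.

\end{document}
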